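\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\ii{{\mathrm i}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Card}{Card}

\title{Large wild monodromy of CM abelian varieties\\ via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Philip's theorem that, in every dimension, there are principally polarized, potentially CM abelian varieties over a number field whose wild finite monodromy is as large as complex multiplication allows. The varieties are Weil restrictions of Jacobians along towers of radical extensions. One argument, based on Kummer theory, treats all primes including $2$, and it works over an explicit cyclotomic extension of the given field. Separately, we give a short proof of Philip's upper bound at $2$.
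\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

Let $A$ be an abelian variety of dimension $g$ over a number field and $v$ a finite place. Grothendieck \cite[Exp.~IX]{sga} attaches to them a finite group $\Phi_{A,v}$, the finite monodromy group, which measures the failure of semistable reduction at $v$. Silverberg and Zarhin \cite{SZ98} proved that its order divides Minkowski's number
$$M(2g)=\prod_p p^{r(2g,p)},\qquad r(2g,p)=\sum_{j\geq 0}\Big\lfloor \frac{2g}{p^j(p-1)}\Big\rfloor .$$
In \cite{SZ05} they determined the groups that occur for surfaces, with examples obtained by twisting over local fields of equal characteristic.

Philip \cite{Ph21} showed that, over number fields, potentially CM varieties attain the $p$-part of $M(2g)$ for every odd $p$, and that at $p=2$ the best they can do is to miss it by a factor $2^{g-1}$. He applied this to the degree of semistable reduction in \cite{Ph22}. His later work \cite{Ph24} realizes prescribed monodromy groups by a deformation argument based on Fontaine's $\varphi$-modules, and obtains the optimal bound for that degree; see \cite{Ph26} for a survey. Our purpose is to give an elementary proof of the main theorem of \cite{Ph21}, complex multiplication included.

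\subsection{Statement of the results}

For $g\geq1$, let $m_g$ be the product of $8gM(2g)+1$ and of the odd primes dividing $M(2g)$.

\begin{theo}\label{main}
Let $g\geq 1$, let $K$ be a number field unramified at $2$, and put $L=K(\mu_{m_g})$. For every prime $p$ dividing $M(2g)$ and every place $v$ of $L$ above $p$, there is a principally polarized, potentially CM abelian variety $A$ of dimension $g$ over $L$ such that
\begin{equation}\label{target}
\Card\Phi_{A,v}=\begin{cases}p^{r(2g,p)}&\text{if $p$ is odd,}\\ 2^{r(2g,2)+1-g}&\text{if $p=2$.}\end{cases}
\end{equation}
\end{theo}

This contains \cite[Th.~1.1]{Ph21}, in which $L$ is an unspecified finite extension of $K$. The exponent at $2$ is optimal, by the following result, which is \cite[Th.~1.2]{Ph21}.

\begin{theo}\label{bound}
Let $A$ be a potentially CM abelian variety of dimension $g$ over a number field $K$, and $v$ a finite place of $K$. Then
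$$v_2(\Card\Phi_{A,v})\leq r(2g,2)+1-g.$$
The inequality is strict unless the curve $y^2=x^3-x$ is an isogeny factor of $A_{\overline K}$.
\end{theo}

The proof of the existence theorem in \cite{Ph21} first builds local extensions from the freeness of a pro-$p$ Galois group, and then globalizes them by solving Grunwald problems. This uses Saltman's generic extensions for odd $p$, and a rationality theorem for a field of invariants together with Ekedahl's form of Hilbert irreducibility for $p=2$. Shimura's theory controls the fields of definition, and Theorem~\ref{bound} is needed to obtain the exact order at $2$.

None of these is used in our proof of Theorem~\ref{main}. We build the extensions directly over $L$, by repeatedly extracting a $p$-th root of a uniformizer. Inertia grows as much as possible at each step if the conjugates of the uniformizer are independent modulo $p$-th powers. Since the inertia group involved is a $p$-group, this can be tested on norms, and a large residue field supplies enough norms. The order of the monodromy group is then the degree of an explicit Kummer extension.

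Several ideas come from earlier work. Twisting a power of a CM variety by a wreath product is the strategy of \cite{Ph21}, and before that of Guralnick--Kedlaya \cite{GK} and R\'emond \cite{Re} for endomorphism fields. These papers also gain a factor $2$ from $\Q(\ii)/\Q$. Weil restriction is used to produce wildly ramified examples by Brumer--Kramer \cite{BK} and Konstantinou \cite{Ko}. Reducing the independence of conjugates to a condition on a norm, by means of a fixed vector of a $p$-group, is a device from the Galois theory of iterated polynomials; see Stoll \cite{St}. What we add is the count of norms in Lemma~\ref{norms}, and its use to control inertia over a number field fixed in advance.

Section~\ref{cm} introduces the CM varieties, Section~\ref{towers} builds the towers, and Section~\ref{twists} proves Theorem~\ref{main}. Section~\ref{upper}, which is independent of these, proves Theorem~\ref{bound}.

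\subsection{Background on finite monodromy groups}

Let $L$ be a number field and $v$ a place above $p$, with residue field $\kappa$. We write $k=L_v^{\mathrm{nr}}$ for the maximal unramified extension of $L_v$, fix an embedding $\overline L\subset\overline k$, and put $I=\Gal(\overline k/k)$. Let $A$ be an abelian variety over $L$ and $\ell\neq p$ a prime. Then $\Phi_{A,v}$ is the group of components of the Zariski closure of the image of $I$ in $\GL(T_\ell A\otimes\Q_\ell)$. In this paper that image is always finite, so it is $\Phi_{A,v}$ itself. Recall that inertia acts trivially on the $\ell$-adic Tate module of an abelian variety with good reduction \cite[Th.~1]{ST}.

We write $(n!)_p$ for the largest power of $p$ dividing $n!$. Legendre's formula gives
\begin{equation}\label{legendre}
\begin{aligned}
p^{r(2g,p)}&=p^n\,(n!)_p &&\text{for $p$ odd and } n=\lfloor 2g/(p-1)\rfloor,\\
2^{r(2g,2)-g}&=4^g\,(g!)_2 .
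\end{aligned}
\end{equation}

In Sections \ref{cm} to \ref{twists} we keep this notation and assume that $\mu_p\subset L$. We put $w=p$ if $p$ is odd and $w=4$ if $p=2$. Thus $[k(\mu_w):k]$ equals $1$ for odd $p$, and $1$ or $2$ for $p=2$.

\section{Explicit principally polarized CM varieties}\label{cm}

\begin{defin}
An abelian variety $A$ over a number field $K$ is \emph{potentially CM} if $\End(A_{\overline K})\otimes\Q$ contains a commutative semisimple algebra of dimension $2\dim A$.
\end{defin}

Fix a primitive $p$-th root of unity $\zeta\in L$. For $s,t\in\overline L^\times$ define a curve $C_t$ over $L(t)$, an isomorphism $\iota_s\colon C_t\to C_{s^wt}$ and a constant $c\in\Q(\mu_w)$ as follows.
$$\begin{array}{c|c|c|c}
 & C_t & \iota_s(x,y) & c\\ \hline
p\text{ odd} & y^2=(\zeta-1)(x^p/t-1) & (sx,\,y) & 1\\
p=2 & y^2=x^3-tx & (s^2x,\,s^3y) & 1-2\ii
\end{array}$$
Let $B_t$ be the Jacobian of the smooth projective model of $C_t$. It is principally polarized, of dimension $\frac12[\Q(\mu_w):\Q]$.

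The maps $\iota_\xi$, for $\xi\in\mu_w$, define a faithful action of $\mu_w$ on $C_t$ fixing the point at infinity. Using this point to embed $C_t$ in $B_t$, we see that the action on $B_t$, and hence on $T_\ell B_t$, is faithful. The algebra it generates in $\End(B_{t,\overline L})\otimes\Q$ therefore has $\Q(\mu_w)$ as a factor, so $B_t$ is potentially CM.

The variety $B_c$ has good reduction over $k(\mu_w)$. Indeed, for odd $p$, the substitution $x=1+(\zeta-1)X$, $y=(\zeta-1)^{(p+1)/2}Y$ turns $C_c$ into
$$Y^2=\prod_{j=0}^{p-1}\Big(X-\frac{\zeta^j-1}{\zeta-1}\Big),$$
which reduces to $Y^2=X^p-X$. For $p=2$, the substitution $x=2\ii X+1$, $y=(1+\ii)^3Y+2\ii X+1+\ii$ turns $C_c$ into
$$Y^2+(1-\ii)XY-\ii Y=X^3-\ii X^2,$$
which reduces to $Y^2+Y=X^3+X^2$. Both reductions are smooth.

\begin{lem}\label{kernel}
Let $t\in\overline L^\times$ and let $\sigma\in I$ fix $t$. Then $\sigma$ acts trivially on $T_\ell B_t$ if and only if it fixes all the $w$-th roots of $t/c$.
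\end{lem}
\begin{proof}
Each condition implies that $\sigma$ fixes $\mu_w$ pointwise. This is clear for the second, and for the first it follows from $\sigma\iota_\xi\sigma^{-1}=\iota_{\sigma(\xi)}$ and faithfulness. So we may assume that $\sigma$ fixes $k(\mu_w)$. It then acts trivially on $T_\ell B_c$. If $s^w=t/c$ and $z\in T_\ell B_c$, we get
$$\sigma(\iota_s z)=\iota_{\sigma(s)}z=\iota_{\sigma(s)/s}(\iota_s z).$$
Thus $\sigma$ acts on $T_\ell B_t$ as the element $\sigma(s)/s$ of $\mu_w$, and we conclude by faithfulness.
\end{proof}

\section{Kummer towers with large inertia}\label{towers}

\begin{defin}
A \emph{totally ramified algebra} is a product $F=F_1\times\dots\times F_r$ of finite extensions of $L$, each totally ramified at $v$; factors equal to $L$ are allowed. A \emph{uniformizer} of $F$ is an element $t=(t_j)\in F$ such that each $t_j$ is a uniformizer at the place of $F_j$ above $v$. We put $X_F=\Hom_{L\text{-alg}}(F,\overline L)$, and we let $N_F$ be the field generated over $k(\mu_w)$ by the $\tau(F)$, $\tau\in X_F$.
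\end{defin}

The extension $N_F/k$ is Galois. An Eisenstein polynomial at $v$ remains irreducible over $k$, so the orbits of $I$ on $X_F$ are the sets $X_{F_j}$.

\subsection{Uniformizers with independent conjugates}

\begin{lem}\label{norms}
Let $F/L$ be a field extension of degree $d$, totally ramified at $v$. The norms of the uniformizers of $F$ represent at least $\Card\kappa/d$ classes in $k^\times/k^{\times p}$.
\end{lem}
\begin{proof}
Let $\theta$ and $\pi$ be uniformizers of $F$ and $L$. The characteristic polynomial of $\theta$ is Eisenstein. Hence, for $a\in\mathcal O_L$,
$$\Nm_{F/L}(1-a\theta)=1+\pi h(a),$$
where $h$ is a polynomial with $v$-integral coefficients whose reduction has degree $d$. So $h(a)$ takes at least $\Card\kappa/d$ values modulo $\pi$. Distinct values give distinct classes of $1+\pi h(a)$ in $k^\times/k^{\times p}$: if $z\in k$ satisfies $z^p\equiv1\bmod\pi$, then $z\equiv 1\bmod \pi$, and so $z^p\equiv1\bmod\pi^2$. The uniformizers $\theta(1-a\theta)$ therefore give enough classes.
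\end{proof}

\begin{lem}\label{indep}
Let $F$ be a totally ramified algebra of degree $n\geq1$ and let $N/k$ be a finite Galois $p$-extension containing $N_F$. If $\Card\kappa\geq np^n[N:k]$, then $F$ has a uniformizer $t$ whose $n$ conjugates $\tau(t)$, $\tau\in X_F$, are linearly independent in the $\F_p$-vector space $N^\times/N^{\times p}$.
\end{lem}
\begin{proof}
We first choose uniformizers $t_j\in F_j$, one after the other, so that the norms $b_j=\Nm_{F_j/L}(t_j)$ are independent in $N^\times/N^{\times p}$. By Kummer theory, the kernel of $k^\times/k^{\times p}\to N^\times/N^{\times p}$ has at most $[N:k]$ elements. So, given $b_1,\dots,b_{j-1}$, the number of classes of $k^\times/k^{\times p}$ that $b_j$ must avoid is at most $p^{j-1}[N:k]<\Card\kappa/n$. Lemma~\ref{norms} provides a suitable $t_j$.

Put $t=(t_j)$ and consider the space of relations
$$R=\Big\{(e_\tau)\in\F_p^{X_F}\ :\ \prod_\tau\tau(t)^{e_\tau}\in N^{\times p}\Big\}.$$
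It is stable under the $p$-group $\Gal(N/k)$, acting by permutation of $X_F$. If $R\neq0$, it therefore contains a nonzero fixed vector. Such a vector is constant on each orbit $X_{F_j}$, so it is a nontrivial relation between the $b_j$. This is impossible, so $R=0$.
\end{proof}

\subsection{The towers}

\begin{prop}\label{tower}
Let $n\geq1$ and assume that $\Card\kappa\geq 2np^n(n!)_p$. There is a totally ramified algebra $F$ of degree $n$ with $[N_F:k(\mu_w)]=(n!)_p$.
\end{prop}
\begin{proof}
If $n<p$, take $F=L^n$. Otherwise put $m=\lfloor n/p\rfloor$ and let $E$ be an algebra of degree $m$ given by induction. Then $N_E/k$ is a Galois $p$-extension of degree at most $2(m!)_p$. Apply Lemma~\ref{indep} to $E$ and $N_E$ to get a uniformizer $t$, and set
$$F=E[T]/(T^p-t)\times L^{n-pm}.$$
By Eisenstein's criterion this is a totally ramified algebra of degree $n$. The field $N_F$ is obtained from $N_E$ by adjoining the $p$-th roots of the $m$ independent elements $\tau(t)$. Hence $[N_F:k(\mu_w)]=p^m(m!)_p=(n!)_p$.
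\end{proof}

\section{Twisted abelian varieties}\label{twists}

\subsection{Twisting by Weil restriction}

\begin{prop}\label{weil}
Let $F=\prod F_j$ be a totally ramified algebra of degree $n\geq1$ and let $t=(t_j)\in F^\times$. Then $A=\prod_j\Res_{F_j/L}B_{t_j}$ is a principally polarized, potentially CM abelian variety over $L$ of dimension $\frac n2[\Q(\mu_w):\Q]$, and
$$\Phi_{A,v}\simeq\Gal(N_{F,t}/k),\qquad\text{where } N_{F,t}=N_F\big(\sqrt[w]{\tau(t)/c}\ :\ \tau\in X_F\big).$$
\end{prop}
\begin{proof}
By the construction of the Weil restriction (see \cite[\S1]{Mi}),
$$A_{\overline L}=\prod_{\tau\in X_F}B_{\tau(t),\overline L},$$
and $\sigma\in\Gal(\overline L/L)$ acts on points through the natural maps $B_{\tau(t)}(\overline L)\to B_{\sigma\tau(t)}(\overline L)$, from the factor of index $\tau$ to the factor of index $\sigma\tau$. So $A$ is potentially CM of the stated dimension. The product of the canonical principal polarizations is Galois invariant, hence defined over $L$.

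An element $\sigma\in I$ acts trivially on $T_\ell A=\bigoplus_\tau T_\ell B_{\tau(t)}$ if and only if it fixes every index $\tau$ and acts trivially on every summand. By Lemma~\ref{kernel}, this means that $\sigma$ fixes $N_{F,t}$.
\end{proof}

\subsection{The existence results}

\begin{theo}\label{exist}
Let $g\geq1$ and let $p$ be a prime dividing $M(2g)$. Let $L$ be a number field containing $\mu_p$ and $v$ a place above $p$ with $\Card\kappa\geq 8gM(2g)$. If $p=2$, assume that $\ii\notin L_v^{\mathrm{nr}}$. Then there is a principally polarized, potentially CM abelian variety of dimension $g$ over $L$ satisfying \eqref{target}.
\end{theo}
\begin{proof}
Put $n=\lfloor 2g/(p-1)\rfloor$ if $p$ is odd and $n=g$ if $p=2$. We have $1\leq n\leq g$, and \eqref{legendre} gives $\Card\kappa\geq 8np^n(n!)_p$. Let $F$ be the algebra of degree $n$ given by Proposition~\ref{tower}. Put
$$N=N_F\ \text{ if $p$ is odd},\qquad N=N_F(\sqrt{1-2\ii},\sqrt{1+2\ii})\ \text{ if } p=2 .$$
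This is a Galois $p$-extension of $k$, of degree at most $8(n!)_p$, in which $c$ is a $p$-th power. Let $t$ be the uniformizer given by Lemma~\ref{indep} for $F$ and $N$. The $n$ elements $u_\tau=\tau(t)/c$ of $N_F$ are independent modulo $p$-th powers in $N$, and a fortiori in $N_F$.

It follows that they generate a subgroup of order $w^n$ of $N_F^\times/N_F^{\times w}$. Only the case $w=4$ needs a check. If $\prod u_\tau^{e_\tau}=z^4$, all the $e_\tau$ are even. Then $\prod u_\tau^{e_\tau/2}=\pm z^2$ is a square because $\ii\in N_F$, so all the $e_\tau$ are divisible by $4$.

By Kummer theory $[N_{F,t}:N_F]=w^n$. The variety $A$ of Proposition~\ref{weil} therefore satisfies
$$\Card\Phi_{A,v}=w^n\,(n!)_p\,[k(\mu_w):k].$$
The last factor is $1$ for odd $p$ and $2$ for $p=2$, so \eqref{legendre} gives \eqref{target}.

If $p=2$, then $\dim A=g$. If $p$ is odd, then $\dim A=n(p-1)/2\leq g$, and we reach dimension $g$ by multiplying $A$ by a power of the elliptic curve $y^2=x^3-x$. This curve is potentially CM and has good reduction at $v$, so $\Phi_{A,v}$ is unchanged.
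\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The field $L=K(\mu_{m_g})$ contains $\mu_p$. It also contains the roots of unity of order dividing $8gM(2g)+1$. This integer is prime to $p$, so these roots inject into $\kappa$. Finally $m_g$ is odd, so $L$ is unramified at $2$; for $v\mid 2$ the field $L_v^{\mathrm{nr}}=\Q_2^{\mathrm{nr}}$ does not contain $\ii$. Theorem~\ref{exist} applies.
\end{proof}

\section{The upper bound in the CM case}\label{upper}

We now prove Theorem~\ref{bound}. The tool is the reduction method of Minkowski and Schur, which also underlies the bounds in \cite{GK,Ph21,Re}. We apply it to the part of the monodromy group that commutes with the centre of the endomorphism algebra. Put $\beta(m)=2m+v_2(m!)$, so that $\beta(g)=r(2g,2)-g$ by \eqref{legendre}.

\begin{lem}\label{mink}
Let $Z$ be a CM field of degree $2d$ and $G$ a finite subgroup of $\GL_h(Z)$. Then
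$$v_2(2d)+v_2(\Card G)\leq \beta(dh)+\varepsilon(Z),$$
where $\varepsilon(Z)=1$ if $Z\simeq\Q(\ii)$ and $\varepsilon(Z)=0$ otherwise.
\end{lem}
\begin{proof}
For almost all primes $\mathfrak q$ of $Z$, reduction embeds $G$ in $\GL_h(\mathcal O_Z/\mathfrak q)$. Take such a $\mathfrak q$, of residue degree $f$ over a prime $q\equiv\pm3\bmod 8$. We have $v_2(q^a-1)\leq 2+v_2(a)$ for all $a\geq1$, so
\begin{equation}\label{reduction}
v_2(\Card G)\leq\sum_{a=1}^h v_2(q^{fa}-1)\leq h(2+v_2(f))+v_2(h!).
\end{equation}

Suppose that $d=1$. If $Z\simeq\Q(\ii)$, take $q\equiv5\bmod8$; then $f=1$ and $v_2(\Card G)\leq\beta(h)$. Otherwise $Z\cap\Q(\mu_8)$ is $\Q$ or $\Q(\sqrt{-2})$, so by Chebotarev's theorem infinitely many primes $q\equiv3\bmod8$ split in $Z$. For these, the first term of the sum in \eqref{reduction} is $1$ instead of $2$, and $v_2(\Card G)\leq\beta(h)-1$.

Suppose that $d\geq2$ and put $e=v_2(2d)$. The residue degrees over an unramified $q$ add up to $2d$, so we can choose $\mathfrak q$ with $v_2(f)\leq e$. Since $(d!)^h\,h!$ divides $(dh)!$, we have $\beta(dh)\geq h\beta(d)+v_2(h!)$. By \eqref{reduction}, it is enough to have
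$$e+h(e+2)\leq h\beta(d).$$
This holds for $d\geq3$, because then $e+1\leq d$. For $d=2$ it reads $2+4h\leq5h$, which holds if $h\geq2$. In the remaining case $d=2$, $h=1$, the group $G$ consists of roots of unity of a quartic field, so $v_2(\Card G)\leq3=\beta(2)-e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Up to isogeny, $A_{\overline K}=\prod_j A_j^{h_j}$, where the $A_j$ are simple and pairwise non-isogenous, and $Z_j=\End(A_j)\otimes\Q$ is a CM field of degree $2d_j=2\dim A_j$ \cite[\S1.3]{CCO}. The algebra $D=\End(A_{\overline K})\otimes\Q=\prod_j\mathrm M_{h_j}(Z_j)$ has centre $Z=\prod_j Z_j$. Let $\ell$ be a prime not divisible by $v$. By \cite[Th.~5]{ST},
$$V=T_\ell A\otimes\Q_\ell\simeq\bigoplus_j(Z_j\otimes\Q_\ell)^{h_j}$$
as a $Z\otimes\Q_\ell$-module.

We use two further facts from Serre and Tate. First, $A$ has potentially good reduction at $v$ \cite[Th.~6]{ST}; let $\widetilde A$ be the reduction, over an algebraic closure of the residue field. Second, under the identification $T_\ell A=T_\ell\widetilde A$, inertia acts through a finite group of automorphisms of $\widetilde A$ \cite[proof of Th.~2]{ST}. Thus $\Phi=\Phi_{A,v}$ and $D$ both lie in $\widetilde D=\End(\widetilde A)\otimes\Q$, and $\Phi$ normalizes $D$.

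The commutant of $Z$ in $\widetilde D$ is $D$. Indeed it contains $D$, and since $\widetilde D\otimes\Q_\ell$ embeds in $\End V$, its dimension is at most
$$\dim_{\Q_\ell}\End_{Z\otimes\Q_\ell}V=\sum_j2d_jh_j^2=\dim_\Q D.$$
So the kernel of the conjugation map $\Phi\to\Aut Z$ is contained in a product $\prod G_j$ of finite groups $G_j\subset\GL_{h_j}(Z_j)$.

Let $\Sigma$ be the group of permutations of the simple factors of $D$ induced by $\Phi$, and put $g_j=d_jh_j$. The order of $\Aut Z_j$ divides $2d_j$, so $\Card\Phi$ divides $\Card\Sigma\cdot\prod_j(2d_j\Card G_j)$. By Lemma~\ref{mink},
$$v_2(\Card\Phi)\leq 2g+v_2\Big(\Card\Sigma\cdot\prod_jg_j!\Big)+\sum_j\varepsilon(Z_j).$$
The group $\Sigma$ preserves the function $j\mapsto g_j$, so $(\prod_j\mathfrak S_{g_j})\rtimes\Sigma$ embeds in $\mathfrak S_g$. Hence
$$v_2(\Card\Phi)\leq\beta(g)+\sum_j\varepsilon(Z_j).$$
Every elliptic curve over $\overline K$ with complex multiplication by $\Q(\ii)$ is isogenous to $y^2=x^3-x$. So the last sum is $1$ if this curve is an isogeny factor of $A_{\overline K}$, and $0$ otherwise.
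\end{proof}

\end{document}
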